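# A short proof of the transverse instability of Stokes waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creedon, Nguyen and Strauss proved that a deep-water Stokes wave of small amplitude $\varepsilon$ is unstable to transverse perturbations of the same longitudinal period, with growth rate of order $\varepsilon^3$. Their proof rests on long expansions carried out by computer algebra. We give a short proof that can be checked by hand. We parametrize the surface as a trochoid and apply the linearized operator to exact exponential solutions. The coefficient that decides instability is then a sum of four explicit terms. Three are positive, and one of these outweighs the fourth.

## 1. Introduction

### 1.1 The eigenvalue problem

Gravity is normalized to $1$, and $H^j=H^j(\mathbb T)$ with $\mathbb T=\mathbb R/2\pi\mathbb Z$.

We use the following classical facts about Stokes waves. For small real $\varepsilon$ there is a $2\pi$-periodic deep-water wave with speed $c(\varepsilon)$ and even profile $z=\eta(x;\varepsilon)$. The speed is analytic, and the profile is jointly analytic in $(x,\varepsilon)$ [2, Theorem 1.3]. Stokes's expansion ([14], [9, Art. 250]) is

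$$
\eta=\varepsilon\cos x+\tfrac12\varepsilon^2\cos 2x+\varepsilon^3\left(\tfrac18\cos x+\tfrac38\cos 3x\right)+O(\varepsilon^4),\qquad c^2=1+\varepsilon^2+O(\varepsilon^4). \tag{1}
$$

The coefficient $\frac18$ reflects the normalization of $\varepsilon$ in [5] and plays no role. The fluid velocity $(V,B)$ at the surface satisfies the kinematic and Bernoulli conditions

$$
B=-(c-V)\eta_x,\qquad (c-V)^2+B^2=c^2-2\eta. \tag{2}
$$

Consider perturbations that are $2\pi$-periodic in $x$ and proportional to $e^{\lambda t+i\alpha y}$, and put $\beta=\alpha^2>0$. In the standard good unknowns [10], the linearized water wave equations are

$$
\lambda v_1=\partial_x\big((c-V)v_1\big)+Gv_2,\qquad
\lambda v_2=-\big(1-(c-V)B_x\big)v_1+(c-V)\partial_xv_2. \tag{3}
$$

Here $Gv_2=\phi_z-\eta_x\phi_x$ on the surface, where $\phi$ is the periodic finite-energy solution of $\phi_{xx}+\phi_{zz}=\beta\phi$ in $\{z<\eta(x)\}$ with trace $v_2$.

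Parametrize the surface by $(X(s),Z(s))$, where $X(s)-s$ is smooth and periodic, $X'>0$, and $Z=\eta\circ X$. Set $u_1=X'\,(v_1\circ X)$, $u_2=v_2\circ X$ and $p=(c-V\circ X)/X'$. By (2), $B\circ X=-pZ'$, and (3) becomes $\lambda u=\mathcal L_{\varepsilon,\beta}u$ for $u\in H^1\times H^1$, where

$$
\mathcal L_{\varepsilon,\beta}=\begin{pmatrix}\partial_s\circ p&N\\-r&p\,\partial_s\end{pmatrix},\qquad
p^2=\frac{c^2-2Z}{X'^2+Z'^2},\qquad r=\frac{1+p(pZ')'}{X'},\qquad Nu_2=X'\phi_z-Z'\phi_x. \tag{4}
$$

The operator studied in [5] is (4) in the conformal parametrization. In that case the Cauchy–Riemann equations identify $N$ with the normal derivative in the half-plane. Different parametrizations give similar operators, so we are free to choose another one.

### 1.2 The theorem

Let $\beta_*$ be the unique positive root of $(1+\beta)^{1/4}+(4+\beta)^{1/4}=3$, and put

$$
\gamma_j=(j^2+\beta_*)^{1/4},\qquad \sigma=1-\gamma_1=\gamma_2-2,\qquad m=\frac1{4\gamma_1^3}+\frac1{4\gamma_2^3}.
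$$

**Theorem.** *There are real-valued, real-analytic functions $T(\varepsilon,\delta)$ and $\Delta(\varepsilon,\delta)$ such that, for all small $(\varepsilon,\delta)$, the eigenvalues of $\mathcal L_{\varepsilon,\beta_*+\delta}$ in a fixed neighborhood of $i\sigma$ are exactly*

$$
\lambda_\pm=i\left(\sigma+\tfrac12T\right)\pm\tfrac12\sqrt\Delta .
$$

*These functions satisfy $T=O(|\delta|+\varepsilon^2)$ and $\Delta=O(\delta^2+\varepsilon^4)$. There are explicit constants $\kappa_0<0$ and $\kappa_1>0$ such that, uniformly for bounded $\theta$,*

$$
\Delta(\varepsilon,\ \kappa_0\varepsilon^2+\theta\varepsilon^3)=m^2(\kappa_1^2-\theta^2)\,\varepsilon^6+O(\varepsilon^7). \tag{5}
$$

*Hence, if $\delta=\kappa_0\varepsilon^2+\theta\varepsilon^3$ with $|\theta|<\kappa_1$ fixed and $\varepsilon\neq0$ sufficiently small, then $\Delta>0$ and*

$$
\operatorname{Re}\lambda_+=\tfrac m2\sqrt{\kappa_1^2-\theta^2}\;|\varepsilon|^3+O(\varepsilon^4)>0 .
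$$

*The corresponding transverse perturbation grows like $e^{t\operatorname{Re}\lambda_+}$.*

This is Theorem 1.1 of [5], where the bounds on $T$ and $\Delta$ are written as $O(\delta)$ and $O(\delta^2)$. In that form they hold wherever $\varepsilon^2=O(\delta)$, which includes the curves in (5) because $\kappa_0\ne0$. On a full neighborhood of the origin they must be read as above: both our proof and the expansions in [5, §6] give $\Delta(\varepsilon,0)\sim-m^2\kappa_0^2\varepsilon^4$.

### 1.3 Previous work and what is new

The instability was found numerically by McLean and coauthors [11, 12] and proved by Creedon, Nguyen and Strauss [5]. Their proof flattens the fluid conformally and expands the Dirichlet–Neumann operator to third order. It then expands Kato's spectral basis to third order in two parameters. Mathematica is used both to compute the decisive coefficient and to show that it is nonzero.

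The same authors extended this method to finite depth [6]. Jiao, Rodrigues, Sun and Yang [8] proved a different transverse instability in finite depth, which is not co-periodic, with a final step in interval arithmetic. Berti, Maspero and Radakovic [1] described the deep-water spectrum near entire McLean resonance curves. For the third-order resonance they rely on [5] for the nonvanishing of the coefficient. To my knowledge, the computation in [5] has so far been the only proof of that fact.

**What is new is the proof.** It uses no conformal map, no Taylor expansion of the Dirichlet problem, no Kato transformation and no computer. One identity, (7), supplies every matrix element needed. The decisive coefficient is the four-term sum (12), and rough inequalities determine its sign. No lemma of [5] is used.

Several ingredients are borrowed:

- The agreement of the Stokes profile with a trochoid to third order is classical [9, Art. 250].
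- Exponential solutions are the basis of McLean's numerics [11] and of the Craig–Sulem expansion [4].
- Counting frequency shifts to discard terms appears in [3, 5].
- Lyapunov–Schmidt reduction was applied to the modulational instability in [13].

## 2. A scalar equation on the trochoid

From now on,

$$X(s)=s-\varepsilon\sin s .$$

Then $Z$, $p$ and $r$ are even in $s$ and jointly analytic in $(s,\varepsilon)$. At $\varepsilon=0$ they equal $0$, $1$ and $1$. We write

$$
D=-i\partial_s,\qquad e_k=e^{iks},\qquad (f,g)=\frac1{2\pi}\int_{\mathbb T}f\bar g\,ds,\qquad \Omega_k=\sqrt{k^2+\beta}.
$$

Put $\lambda=i\omega$ with $\omega\in\mathbb C$. The second row of $\mathcal L_{\varepsilon,\beta}u=i\omega u$ says $u_1=ir^{-1}(pD-\omega)u_2$. Thus $u\in H^1\times H^1$ if and only if $u_2\in H^2$. Substituting in the first row shows that $i\omega$ is an eigenvalue if and only if

$$
M=(D\circ p-\omega)\,r^{-1}\,(pD-\omega)-N:\ H^2\to L^2 \tag{6}
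$$

has a nontrivial kernel.

**Lemma 1.** *The operator $M$ is analytic in $(\omega,\beta,\varepsilon)$ near $(\sigma,\beta_*,0)$. For real parameters it is symmetric and commutes with the conjugation $Rf(s)=\overline{f(-s)}$.*

*Proof.* Only $N$ needs discussion. Use the coordinates $x=X(s)$, $z=Z(s)+h$, with $(s,h)\in\Sigma=\mathbb T\times(-\infty,0)$. Then $\partial_z=\partial_h$ and $\partial_x=(\partial_s-Z'\partial_h)/X'$. Hence the map

$$
H^2(\Sigma)\to L^2(\Sigma)\times H^{3/2},\qquad \phi\mapsto\big(\phi_{xx}+\phi_{zz}-\beta\phi,\ \phi|_{h=0}\big)
$$

is analytic in $(\beta,\varepsilon)$. It is invertible at $(\beta_*,0)$: remove the boundary value $\sum\hat f_ke_k$ by subtracting $\sum\hat f_ke_ke^{\Omega_kh}$, then use odd reflection and the Fourier transform. So its inverse is analytic nearby. By the trace theorem, $N:H^{3/2}\to H^{1/2}$ is analytic too.

For real parameters, let $\phi,\psi$ be the solutions with traces $f,g$. Green's formula gives

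$$2\pi(Nf,g)=\iint\big(\nabla\phi\cdot\nabla\bar\psi+\beta\phi\bar\psi\big)\,dx\,dz,$$

so $N$ is symmetric. Finally, $\overline{\phi(-x,z)}$ is the solution with trace $Rf$, so $NR=RN$. ∎

For analytic functions of $(s,\varepsilon)$ that are constant in $s$ at $\varepsilon=0$, write $f\equiv g$ if

$$f-g=\varepsilon^3(C_+e^{is}+C_-e^{-is})+O(\varepsilon^4)$$

for some constants $C_\pm$. This relation is preserved by $\partial_s$, by sums and products, and by composition with analytic functions.

**Lemma 2.** *With $\rho=1-\frac12\varepsilon^2$, we have $Z\equiv\frac12\varepsilon^2+\varepsilon\cos s$, $\ p\equiv\rho$ and $r\equiv1$.*

*Proof.* Substituting $x=s-\varepsilon\sin s$ in (1) gives

$$
Z=\varepsilon\cos s+\varepsilon^2\left(\sin^2s+\tfrac12\cos2s\right)+\varepsilon^3\left(\tfrac32\sin^2s\cos s+\tfrac18\cos s+\tfrac38\cos3s\right)+O(\varepsilon^4).
$$

The two brackets equal $\frac12$ and $\frac12\cos s$. Then (4) gives

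$$
p^2\equiv\frac{1-2\varepsilon\cos s}{1-2\varepsilon\cos s+\varepsilon^2}\equiv1-\varepsilon^2,\qquad r\equiv\frac{1-\rho^2\varepsilon\cos s}{1-\varepsilon\cos s}\equiv1. \qquad ∎
$$

So the differential part of $M$ has constant coefficients, up to terms that will not matter.

## 3. The operator on exponential solutions

The function $e^{ikx+\Omega_k(z-\varepsilon^2/2)}$ solves $\phi_{xx}+\phi_{zz}=\beta\phi$ exactly and decays with depth. Its trace $f_k$ therefore satisfies

$$Nf_k=(\Omega_kX'-ikZ')f_k.$$

Define

$$
\ell_k=\Omega_k\cos s-ik\sin s=\tfrac12(\Omega_k-k)e^{is}+\tfrac12(\Omega_k+k)e^{-is}.
$$

By Lemma 2, $e_{-k}f_k\equiv e^{\varepsilon\ell_k}$ and $\Omega_kX'-ikZ'\equiv\Omega_k-\varepsilon\ell_k$. Conjugation by $e_k$ replaces $D$ with $D+k$, so (6) gives the key identity

$$
\begin{aligned}
e_{-k}\,Mf_k&\equiv\Big[\big(\rho(D+k)-\omega\big)^2-\Omega_k+\varepsilon\ell_k\Big]e^{\varepsilon\ell_k}\\
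&=\sum_{j\ge0}\frac{\varepsilon^j}{j!}\Big[\big(\rho(D+k)-\omega\big)^2-\Omega_k+j\Big]\ell_k^{\,j}.
\end{aligned}\tag{7}
$$

We need only finitely many of these functions. Define $Ee_k=f_k$ for $|k|\le4$ and $Ee_k=e_k$ otherwise. Then $E=I+O(\varepsilon)$ is analytic and invertible on $H^2$, and it commutes with $R$ for real parameters. We may therefore replace $M$ by

$$A=ME=\sum_{j\ge0}\varepsilon^jA_j .$$

For every $k$,

$$A_0e_k=d_ke_k,\qquad d_k=(k-\omega)^2-\Omega_k .$$

For $|k|\le4$ and $1\le j\le3$, we read off three facts from (7).

**(a)** $A_je_k$ lies in the span of $e_{k-j},e_{k-j+2},\dots,e_{k+j}$.

**(b)** For the extreme frequencies $n=k\pm j$, we have $(A_je_k,e_n)=2^{-j}w_{n,k}$, where

$$
w_{n,k}=\big[(n-\omega)^2-\Omega_k+j\big]\,\frac{(\Omega_k\mp k)^j}{j!}. \tag{8}
$$

**(c)** $(A_2e_k,e_k)=\frac\beta4(d_k+2)-k(k-\omega)$. Here we use that $\ell_k^2$ has mean $\beta/2$. The last term comes from $\rho$.

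The third-order terms hidden by $\equiv$ contribute only multiples of $e_{k\pm1}$ to $A_3e_k$, so they affect none of (a)–(c).

## 4. Reduction to a $2\times2$ matrix

We say *at resonance* to mean $(\omega,\beta)=(\sigma,\beta_*)$. At resonance $d_1=d_{-2}=0$. Also $\beta_*>1$, because $2^{1/4}+5^{1/4}<3$. So $d_k$ is strictly convex as a function of real $k$, with second derivative $2-\beta_*/\Omega_k^3>0$. It follows that, at resonance,

$$
d_{-1},\,d_0<0,\qquad d_k>0\quad\text{for }k\ge2\text{ and for }k\le-3. \tag{9}
$$

Let $P$ be the orthogonal projection onto $\operatorname{span}(e_1,e_{-2})$. Let $K$ be the multiplier that equals $0$ on these two modes and $1/d_k$ on the others. By (9) and $d_k\sim k^2$, the operator $K:L^2\to H^2$ is bounded and analytic near resonance. Put $W=A-A_0=O(\varepsilon)$.

The equation $(I-P)Au=0$ is equivalent to $u=(I+KW)^{-1}Pu$. Consequently, for parameters near $(\sigma,\beta_*,0)$, **the number $i\omega$ is an eigenvalue if and only if $\det S=0$**, where

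$$
S=PA(I+KW)^{-1}P=P\,(A_0+W-WKW+WKWKW-\cdots)\,P
$$

acts on the range of $P$. In the basis $(e_1,e_{-2})$, the matrix $S$ is analytic. It is real for real parameters, since every factor commutes with $R$ and $Re_k=e_k$.

Consider a term of order $\varepsilon^j$ in this series, with $j\le3$. Its factors $A_1,A_2,A_3$ act only on modes within distance $2$ of $1$ or $-2$, so (a)–(c) apply. By (a), the term shifts frequency by an integer of size at most $j$ and of the same parity as $j$. Diagonal entries need shift $0$, and off-diagonal entries need shift $\pm3$. Hence

$$
S=\begin{pmatrix}d_1-q_1\varepsilon^2&\tilde b\,\varepsilon^3\\ b\,\varepsilon^3&d_{-2}-q_{-2}\,\varepsilon^2\end{pmatrix}+O(\varepsilon^4), \tag{10}
$$

with coefficients analytic in $(\omega,\beta)$. The second-order term is $A_2-A_1KA_1$, so

$$
q_k=k(k-\omega)-\frac\beta4(d_k+2)+\frac14\sum_{n=k\pm1}\frac{w_{k,n}w_{n,k}}{d_n}. \tag{11}
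$$

To pass from frequency $1$ to frequency $-2$ at order $\varepsilon^3$, every factor must lower the frequency as much as possible. There are four such paths, according to which of $0$ and $-1$ are visited. Thus

$$
8b=w_{-2,1}-\frac{w_{-2,0}\,w_{0,1}}{d_0}-\frac{w_{-2,-1}\,w_{-1,1}}{d_{-1}}+\frac{w_{-2,-1}\,w_{-1,0}\,w_{0,1}}{d_{-1}\,d_0}. \tag{12}
$$

**Lemma 3.** *At resonance, $\tilde b=b$.*

*Proof.* Let $u=E(I+KW)^{-1}e_1$ and $v=E(I+KW)^{-1}e_{-2}$. At resonance,

$$Mu=Se_1=-q_1\varepsilon^2e_1+b\,\varepsilon^3e_{-2}+O(\varepsilon^4).$$

We have $v=e_{-2}+O(\varepsilon)$, and the first-order term of $v$ contains only the frequencies $-3$ and $-1$. So $(e_1,v)=O(\varepsilon^2)$ and $(Mu,v)=b\,\varepsilon^3+O(\varepsilon^4)$. In the same way, $(u,Mv)=\tilde b\,\varepsilon^3+O(\varepsilon^4)$. The two are equal because $M$ is symmetric. ∎

## 5. The signs

**Lemma 4.** *At resonance, $b>0$, $q_1>0$ and $q_{-2}>0$.*

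*Proof.* Write $\gamma=\gamma_1$, $\nu=\gamma^2+1$ and $\alpha=\sqrt{\beta_*}$. Then $\Omega_{\pm1}=\gamma^2$, $\Omega_0=\alpha$ and $n-\sigma=n-1+\gamma$.

The number $\gamma$ solves $(3-\gamma)^4-\gamma^4=3$. The left side is decreasing, and it equals $3.26\ldots$ at $1.38$ and $2.98\ldots$ at $1.39$. Since $\beta_*=\gamma^4-1$, we get

$$
1.38<\gamma<1.39,\qquad 2.9<\nu<3,\qquad 2.62<\beta_*<2.74,\qquad 1.6<\alpha<1.7 .
$$

Hence $d_0=(\gamma-1)^2-\alpha<-1.4$ and $d_{-1}=4(1-\gamma)<0$. Formula (8) gives the following table.

| Entry | Exact value | Bound |
|---|---|---|
| $w_{-2,1}$ | $(2-\gamma)\nu^3$ | $>14$ |
| $w_{-1,1}$ | $(3-2\gamma)\nu^2$ | $>0$ |
| $w_{0,1}$ | $2(1-\gamma)\nu$ | in $(-2.4,\,0)$ |
| $w_{-2,0}$ | $\frac12\big[(3-\gamma)^2+2-\alpha\big]\beta_*$ | in $(0,\,4.2)$ |
| $w_{-1,0}$ | $\big[(2-\gamma)^2+1-\alpha\big]\alpha$ | $<0$ |
| $w_{-2,-1}$ | $(10-6\gamma)(\gamma^2-1)$ | $>0$ |

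The last two terms of (12), taken with their signs, are positive. Therefore

$$
8b>14-\frac{4.2\cdot2.4}{1.4}=6.8>0 .
$$

This is all that instability requires. The signs of the $q_k$ serve only to show that $\kappa_0<0$.

Let $k\in\{1,-2\}$, so that $d_k=0$. In (11), the term $k(k-\sigma)$ is $\gamma_1$ or $2\gamma_2$, and both exceed $\beta_*/2$. For $n=k\pm1$, the entry $w_{k,n}$ has the sign of $\Omega_k-\Omega_n+1$, which is positive. The entry $w_{n,k}$ has the sign of

$$
(n-\sigma)^2-(k-\sigma)^2+1=\begin{cases}2(1+\gamma_{|k|})>0,& n=2,\,-3,\\ 2(1-\gamma_{|k|})<0,& n=0,\,-1.\end{cases}
$$

By (9), this is the sign of $d_n$. So both terms of the sum in (11) are positive, and $q_k>0$. ∎

## 6. Proof of the theorem

Write $\omega=\sigma+\xi$ and $\beta=\beta_*+\delta$. From now on $b$, $q_1$ and $q_{-2}$ denote the values at resonance. By (10), up to errors $O(|\xi|^2+\delta^2+\varepsilon^4)$, the diagonal entries of $S$ are

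$$
-2\gamma_1\xi-\frac{\delta}{2\gamma_1^2}-q_1\varepsilon^2\qquad\text{and}\qquad 2\gamma_2\xi-\frac{\delta}{2\gamma_2^2}-q_{-2}\,\varepsilon^2 .
$$

By the analytic implicit function theorem they factor as $a_1(\xi-\xi_1)$ and $a_2(\xi-\xi_2)$. The factors $a_1,a_2$ are real-analytic in $(\xi,\varepsilon,\delta)$ and equal $-2\gamma_1$ and $2\gamma_2$ at the origin. The roots are real-analytic in $(\varepsilon,\delta)$, with

$$
\xi_1=-\frac{\delta}{4\gamma_1^3}-\frac{q_1}{2\gamma_1}\varepsilon^2+O(\delta^2+\varepsilon^4),\qquad
\xi_2=\frac{\delta}{4\gamma_2^3}+\frac{q_{-2}}{2\gamma_2}\varepsilon^2+O(\delta^2+\varepsilon^4). \tag{13}
$$

Define

$$
\kappa_0=-\frac1m\left(\frac{q_1}{2\gamma_1}+\frac{q_{-2}}{2\gamma_2}\right),\qquad \kappa_1=\frac{b}{m\sqrt{\gamma_1\gamma_2}}.
$$

By Lemma 4, $\kappa_0<0<\kappa_1$. By (13),

$$
\xi_2-\xi_1=m(\delta-\kappa_0\varepsilon^2)+O(\delta^2+\varepsilon^4). \tag{14}
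$$

By (10) and Lemma 3,

$$
F:=\frac{\det S}{a_1a_2}=(\xi-\xi_1)(\xi-\xi_2)+\varepsilon^6g(\xi,\varepsilon,\delta),
$$

where $g$ is real-analytic and $g(0,0,0)=b^2/(4\gamma_1\gamma_2)=m^2\kappa_1^2/4$.

Since $F(\xi,0,0)=\xi^2$, the Weierstrass division theorem [7, §6.1] gives unique analytic germs $U(\xi,\varepsilon,\delta)$, $g_0(\varepsilon,\delta)$ and $g_1(\varepsilon,\delta)$ such that

$$g=UF+g_0+g_1\xi .$$

By uniqueness they are real for real arguments, and clearly $g_0(0,0)=g(0,0,0)$. Therefore

$$
(1-\varepsilon^6U)F=(\xi-\xi_1)(\xi-\xi_2)+\varepsilon^6(g_0+g_1\xi)=\left(\xi-\tfrac12T\right)^2+\tfrac14\Delta,
$$

where the real-analytic functions $T$ and $\Delta$ are

$$
\begin{aligned}
T&=\xi_1+\xi_2-\varepsilon^6g_1,\\
\Delta&=4\xi_1\xi_2+4\varepsilon^6g_0-T^2=-(\xi_2-\xi_1)^2+\varepsilon^6\big(m^2\kappa_1^2+O(|\varepsilon|+|\delta|)\big).
\end{aligned}\tag{15}
$$

The factor $1-\varepsilon^6U$ does not vanish near the origin. So the small zeros of $\det S$ are exactly $\xi=\frac12T\mp\frac i2\sqrt\Delta$, and the corresponding eigenvalues $i(\sigma+\xi)$ are the stated $\lambda_\pm$. The bounds on $T$ and $\Delta$ follow from (13) and (15).

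Finally, let $\delta=\kappa_0\varepsilon^2+\theta\varepsilon^3$ with $\theta$ bounded. Then (14) gives $\xi_2-\xi_1=m\theta\varepsilon^3+O(\varepsilon^4)$, and (15) becomes (5). For $|\theta|<\kappa_1$, taking the square root gives the formula for $\operatorname{Re}\lambda_+$. ∎

## 7. Remarks

**Multiplicity.** When $\Delta=0$, the eigenvalue $\lambda_+=\lambda_-$ is algebraically double. Indeed, by the proof of Lemma 1, (4) is an analytic family of operators $(H^{3/2})^2\to(H^{1/2})^2$. On the $k$th mode, $\mathcal L_{0,\beta_*}-i\omega$ is a matrix with entries $O(1+|k|)$ and determinant $-d_k$. So it is invertible between these spaces for $\omega$ on a small circle about $\sigma$, and the Riesz projection has rank two. This rank persists for small $(\varepsilon,\delta)$.

**The isola.** For $\delta=\kappa_0\varepsilon^2+\theta\varepsilon^3$ with $|\theta|<\kappa_1$, equations (13) and (15) give

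$$
\operatorname{Im}\lambda_\pm=\sigma-\left(\frac{\kappa_0}{4\gamma_1^3}+\frac{q_1}{2\gamma_1}\right)\varepsilon^2+\frac18\left(\gamma_2^{-3}-\gamma_1^{-3}\right)\theta\varepsilon^3+O(\varepsilon^4).
$$

Eliminating $\theta$ between this and the real part recovers the approximating ellipse of [5].

**A numerical check, not used in the proof.** With $\gamma_1\approx1.389489$, the four terms of (12) are approximately $15.367$, $-6.108$, $1.886$ and $0.696$. Formulas (11) and (12) give

$$
\frac{b}{2\sqrt{\gamma_1\gamma_2}}\approx0.49476,\qquad -\frac{q_1}{2\gamma_1}\approx-0.49729,\qquad \frac{q_{-2}}{2\gamma_2}\approx1.08626 .
$$

These agree with the values of $|b_{3,0}|$, $a_{2,0}$ and $c_{2,0}$ computed with Mathematica in [5, §6]. They give $\kappa_0\approx-10.35$ and $\kappa_1\approx6.47$.
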